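\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Hilb}{\operatorname{Hilb}}
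\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Generalized coinvariant algebras for Coxeter and Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible finite Coxeter group or a Shephard group of rank $n$, and let
$0\le k\le n$. We construct a graded quotient $R_{W,k}$ of the polynomial ring on the
reflection representation which carries the permutation action of $W$ on the
$k$-dimensional faces of its Coxeter or Milnor fiber complex. For $k=n$ it is the
coinvariant algebra, and for $W=G(r,1,n)$ it is isomorphic as a graded module to the ring
of Chan and Rhoades. For every coincidental group we give explicit generators of the
defining ideal and a closed formula for the graded character. We prove that for the
remaining groups no grading of the face representations has characters of this shape.
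\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

By a theorem of Chevalley \cite{C}, the coinvariant algebra of a real reflection group is a
graded form of the permutation action on the chambers of the Coxeter complex. Motivated by
the Delta Conjecture, Haglund, Rhoades, and Shimozono \cite{HRS} found quotient rings which
play the same role for the smaller faces in type $A$. Chan and Rhoades \cite{CR} extended
this to the wreath products $G(r,1,n)$ with $r\ge2$. They proved that
\[
R_{n,k}:=\CC[x_1,\dots,x_n]/\langle x_1^{kr+1},\dots,x_n^{kr+1},
e_{n-k+1}(\xx^r),\dots,e_n(\xx^r)\rangle
\]
carries the action on $k$-dimensional faces, and they found its graded character
\cite[Cor.~4.12, Thm.~6.14]{CR}. They then asked for a graded module $R_{W,k}$ which
generalizes $R_{n,k}$ to other reflection groups $W$ and is governed by the faces of a
Coxeter-like complex \cite[Prob.~7.1]{CR}.

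Kroes \cite{Kroes} transported $R_{n,k}$ to a Stanley--Reisner ring and restated the problem
there. Meyer \cite{Meyer} proposed the point-orbit method of Garsia and Procesi \cite{GP} as
a source of candidates in type $D$. That method turns any finite $W$-stable point set into a
graded ring, but by itself it identifies neither the ideal nor the grading. A different
model for faces, using differential forms, is studied for wreath products in \cite{BR}. We
know of no earlier treatment of the rings $R_{W,k}$ for the exceptional groups. In this
paper we construct them for all groups with a Coxeter or Milnor fiber complex.

\begin{quote}
{\bf Notation.} {\em Throughout, $W\subset GL(V)$ is an irreducible finite Coxeter group or a
Shephard group, $n=\dim V$, and $S$ is its standard set of $n$ generating reflections.}
\end{quote}

The {\em $k$-dimensional faces} of $W$ are the cosets in
\[
\FFF_{W,k}:=\{wW_J : w\in W,\ J\subseteq S,\ |J|=n-k\},\qquad W_J:=\langle J\rangle .
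\]
For $G(r,1,n)$ these are the faces of \cite{CR}. Let $P:=\CC[V]$ and
$A:=P^W=\CC[f_1,\dots,f_n]$, where the basic invariants $f_i$ have degrees
$d_1\le\dots\le d_n$. Put $\fa:=\langle f_1,\dots,f_n\rangle\subset P$. Let
$\theta_1,\dots,\theta_n$ be a homogeneous $A$-basis of the invariant vector fields
$(P\otimes V)^W$, of polynomial degrees $b_1\le\dots\le b_n$. Let $K_j\subseteq P$ be the
ideal of $j\times j$ minors of their coefficient matrix, with $K_0=P$ and $K_j=0$ for $j>n$.
A nonpositive power of an ideal means the whole ring. For an ideal $I\subseteq P$, let
$\tau(I)$ be the ideal of top degree components of its elements.

\begin{defn}
\label{main-definition}
For $0\le k\le n$ put
\[
I'_{W,k}:=\langle f_{n-k+1},\dots,f_n\rangle+\sum_{j=0}^{k+1}\fa^{k+1-j}K_j .
\]
If $W$ is not real, let $I_{W,k}:=I'_{W,k}$. If $W$ is real, take simple roots
$\alpha_s\in V^*$ of unit length, define $\rho\in V$ by $\alpha_s(\rho)=1$ for all $s\in S$,
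and let
\[
I_{W,k}:=\tau\Big(\langle f_i-f_i(\rho): i>n-k\rangle+
\bigcap_{w\in W}\fm_{w\rho}^{\,k+1-\des(w)}\Big).
\]
Here $\fm_v$ is the maximal ideal of $v$ and $\des(w)$ is the number of right descents. In
both cases $R_{W,k}:=P/I_{W,k}$.
\end{defn}

We write $e_j$ and $h_j$ for the elementary and complete symmetric polynomials, and
$\ch M=\sum_d q^d\tr(w\mid M_d)$ for the graded character of $M$ at $w\in W$.

\begin{theorem}
\label{all-types}
For every $W$ and $k$ the homogeneous ideal $I_{W,k}$ is $W$-stable, and
\[
R_{W,k}\cong\CC[\FFF_{W,k}]
\]
as ungraded $W$-modules. We have $I'_{W,k}\subseteq I_{W,k}$, and $R_{W,n}$ is the coinvariant
algebra. The graded multiplicity of $\wedge^jV^*$ in $R_{W,k}$ is
$e_j(q^{b_1},\dots,q^{b_n})\,h_{k-j}(1,q^{d_1},\dots,q^{d_{n-k}})$.
\end{theorem}

The group $W$ is {\em coincidental} if it is not of type $D_n$ ($n\ge4$), $E_6$, $E_7$,
$E_8$, $F_4$, or $H_4$. These groups are $A_n$, $G(r,1,n)$, $H_3$, $G_{25}$, $G_{26}$,
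$G_{32}$, the dihedral groups, and twelve further exceptional groups of rank two. For them we
determine everything. Put $p_w(z):=\det(1-zw\mid V^*)$, and let $p[z_1,\dots,z_{j+1}]$ denote
the $j^{th}$ divided difference of a polynomial $p$. For $0\le j\le n$ define $\mu_j$ and
$\Phi_j$ by
\begin{align}
\mu_j&:=(-1)^j\,\frac{p_w[q^{b_1},\dots,q^{b_{j+1}}]}{p_w(q)}
\prod_{i=1}^jq^{b_i}(1-q^{d_i}),\label{mu}\\
\sum_{j=0}^n\Phi_jt^j&:=\sum_{j=0}^n\mu_jt^j\prod_{i=j+1}^n(1-tq^{d_i}).\label{Phi}
\end{align}
The value assigned to $b_{n+1}$ is immaterial, since $\deg p_w=n$.

\begin{theorem}
\label{coincidental}
Let $W$ be coincidental.
\begin{enumerate}
\item We have $I_{W,k}=I'_{W,k}$.
\item The graded character is
$\displaystyle\ch R_{W,k}=\sum_{j=0}^k\Phi_j\,h_{k-j}(1,q^{d_1},\dots,q^{d_{n-k}})$.
\item Every $\Tor_i^P(R_{W,k},\CC)$ is a direct sum of exterior powers of $V^*$.
\item If $W=G(r,1,n)$, then $R_{W,k}\cong R_{n,k}$ as graded $W$-modules.
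\end{enumerate}
\end{theorem}

Part (4) is an isomorphism of graded modules; the two defining ideals differ in general.
One would like such a formula in every type, but there is none, however the grading is chosen.

\begin{theorem}
\label{sharp}
The group $W$ is coincidental if and only if, for every $k$, the module $\CC[\FFF_{W,k}]$ has
a $W$-stable grading whose character has the form
\begin{equation}
\label{shape}
\frac{1}{p_w(q)}\sum_{i=0}^nc_i(q)\tr(w\mid\wedge^iV^*)
\end{equation}
with polynomials $c_i(q)$ independent of $w$.
\end{theorem}

For the non-coincidental groups we do not find generators of $I_{W,k}$ or its full graded
character. Example~\ref{d4} shows that $I'_{W,k}$ can be strictly smaller than $I_{W,k}$.

The proofs in \cite{CR} use monomials and Gr\"obner bases, which are unavailable for most
$W$. We instead filter $P$ by ideals so that the associated graded module imitates the
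Stanley--Reisner ring of the Coxeter complex studied by Garsia and Stanton \cite{GS}. For
real groups the filtration is stable only under a deformed action of $W$. The idea of
combining a deformed action with the point-orbit method appears in type $A$ in \cite{HuRS}.
For coincidental groups the filtration comes from determinantal ideals.

In {\bf Section~\ref{Background}} we collect known facts.
In {\bf Section~\ref{Eulerian}} we show how a suitable filtration produces the face
representations. We build such filtrations for Coxeter groups in {\bf Section~\ref{Coxeter}}
and for coincidental groups in {\bf Section~\ref{Character}}, where
Theorems~\ref{all-types} and \ref{coincidental} are proved.
{\bf Section~\ref{Sharpness}} proves Theorem~\ref{sharp}, and
{\bf Section~\ref{Conclusion}} lists open problems.

\section{Background}
\label{Background}

\subsection{Invariant theory}
See \cite[Ch.~6]{OT} and \cite[Sec.~2]{RSS} for the following. The ring $P$ is free over $A$,
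and $P/\fa$ is the regular representation. The modules $\wedge^jV$ and $\wedge^jV^*$ are
irreducible. The invariant $j$-forms $(P\otimes\wedge^jV^*)^W$ have an $A$-basis consisting of
the forms $df_I:=df_{i_1}\wedge\dots\wedge df_{i_j}$ with $i_1<\dots<i_j$ (Solomon's theorem).
Likewise the wedges of $j$ distinct $\theta_i$ are an $A$-basis of $(P\otimes\wedge^jV)^W$. So
$\wedge^jV^*$ has graded multiplicity $e_j(q^{b_1},\dots,q^{b_n})$ in $P/\fa$. We write $A_+$
for the ideal $\langle f_1,\dots,f_n\rangle$ of $A$.

A {\em flat} is an intersection of reflecting hyperplanes. Let $X_j$ be the union of the
flats of dimension $j$, and let $\AAA^X$ be the restriction of the reflection arrangement to
a flat $X$. Each $V^w$ is a flat. The smallest flat containing a point $v$ is the fixed space
of its stabilizer $W_v$. The values at $v$ of invariant vector fields and invariant $1$-forms
are fixed by $W_v$. Hence
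\begin{equation}
\label{vanish}
\text{a wedge of $j+1$ invariant vector fields, or of $j+1$ invariant $1$-forms, vanishes on $X_j$.}
\end{equation}
Both $\theta_1\wedge\dots\wedge\theta_n$ and $df_1\wedge\dots\wedge df_n$ are nonzero off $X_{n-1}$.

\subsection{Faces}
Let $\pi_k$ be the character of $\CC[\FFF_{W,k}]$. The {\em Foulkes characters} $\phi_j$
\cite{Mil1} are defined by the equivalent relations
\begin{equation}
\label{foulkes}
\pi_k=\sum_{j=0}^k\binom{n-j}{k-j}\phi_j,\qquad
\sum_j\phi_jt^j=\sum_k\pi_kt^k(1-t)^{n-k}.
\end{equation}
We use three published results.
\begin{itemize}
\item[(F1)] The only critical point of $f_1$ is the origin, and
$\pi_k(w)=\sum_X(-1)^k\chi(\AAA^X,1-d_1)$. The sum is over the $k$-dimensional flats
$X\subseteq V^w$, and $\chi$ is the characteristic polynomial
(Orlik \cite{Orlik}; see \cite[Sec.~2]{Mil2}).
\item[(F2)] If $W$ is coincidental, there is $a\ge1$ with $d_i=d_1+(i-1)a$ and
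$b_i=1+(i-1)a$ \cite[Sec.~2]{RSS}. Moreover $\chi(\AAA^X,t)=\prod_{i=1}^m(t-b_i)$ for every
flat $X$ of dimension $m$ (\cite[Sec.~6.4, App.~C]{OT}; see \cite[Thm.~14]{Mil1}).
\item[(F3)] The group $W$ is coincidental if and only if all the values $\phi_j(w)$ depend
only on $\dim V^w$ \cite[Thm.~14]{Mil1}.
\end{itemize}
Non-real Shephard groups are coincidental, so every $W$ is real or coincidental.

\subsection{Divided differences}
Divided differences are linear in $p$, and
$z^l[z_1,\dots,z_{j+1}]=h_{l-j}(z_1,\dots,z_{j+1})$. Newton's formula reads
$p(z)=\sum_jp[z_1,\dots,z_{j+1}]\prod_{i\le j}(z-z_i)$.

Let $W$ be coincidental and let $Y$ be a flat of dimension $m$. Comparing the identity
$t^m=\sum_{X\subseteq Y}\chi(\AAA^X,t)$ with Newton's formula gives
\begin{equation}
\label{count}
\#\{\text{$j$-dimensional flats in $Y$}\}=h_{m-j}(b_1,\dots,b_{j+1}).
\end{equation}
If $\dim V^w=m$, write $p_w(z)=\sum_{l\ge m}\gamma_l(1-z)^l$, where $\gamma_m\ne0$. With
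$[b]_q:=(1-q^b)/(1-q)$, formula \eqref{mu} becomes
\begin{equation}
\label{mu-expanded}
\mu_j=\frac{\sum_l\gamma_l(1-q)^l\,h_{l-j}([b_1]_q,\dots,[b_{j+1}]_q)}{\sum_l\gamma_l(1-q)^l}
\prod_{i=1}^jq^{b_i}[d_i]_q .
\end{equation}
By (F1), (F2), and \eqref{count} it follows that
\begin{equation}
\label{limit}
\mu_j|_{q=1}=d_1\cdots d_j\,h_{m-j}(b_1,\dots,b_{j+1})=\pi_j(w).
\end{equation}

\section{Eulerian filtrations}
\label{Eulerian}

\begin{defn}
Let $*$ be an action of $W$ on $P$ by $A$-linear maps such that $w*p-wp$ has smaller degree
than $p$. Fix $\rho\in V$ and put $u_i:=f_i-f_i(\rho)$. A chain
$P=\fe_0\supseteq\fe_1\supseteq\cdots$ of $*$-stable ideals is an {\em Eulerian filtration} if
\begin{itemize}
\item $u_i\fe_m\subseteq\fe_{m+1}$ for all $i$ and $m$,
\item $G:=\bigoplus_m\fe_m/\fe_{m+1}$ is free over $\CC[y_1,\dots,y_n]$, where $y_i$ acts as
$u_i$ with degree one, and
\item the degree $j$ part of $G/\langle y_1,\dots,y_n\rangle G$ has character $\phi_j$ for
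$j\le n$, and is zero for $j>n$.
\end{itemize}
\end{defn}

\begin{proposition}
\label{mechanism}
Given an Eulerian filtration, let
$I:=\tau(\fe_{k+1}+\langle u_{n-k+1},\dots,u_n\rangle)$. Then all the conclusions of
Theorem~\ref{all-types} hold with $I$ in place of $I_{W,k}$.
\end{proposition}

\begin{proof}
Choose $*$-stable subspaces $H_j\subseteq\fe_j$ lifting the graded pieces of
$G/\langle y\rangle G$. By freeness, $P/\fe_{k+1}$ is the direct sum of the spaces $u^\nu H_j$
with $|\nu|+j\le k$. Dividing by $u_{n-k+1},\dots,u_n$ leaves the summands in which $u^\nu$
involves only $u_1,\dots,u_{n-k}$. For each $j$ there are $\binom{n-j}{k-j}$ of these. So the
quotient has character $\pi_k$ by \eqref{foulkes}.

The associated graded ring of this quotient for the degree filtration is $P/I$, and $*$
induces the ordinary action on it. Thus $I$ is $W$-stable and $P/I\cong\CC[\FFF_{W,k}]$.
Clearly $f_i\in I$ for $i>n-k$. When $k=n$, comparing dimensions gives $I=\fa$.

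Now let $U:=\wedge^jV^*$. A form fixed by a reflection is killed by contraction with its root.
Hence $U^{W_J}$ is the $j^{th}$ exterior power of $(V^*)^{W_J}$, and $U$ has multiplicity
$\binom nk\binom kj=\binom nj\binom{n-j}{k-j}$ in $\pi_k$. By \eqref{foulkes}, $U$ occurs in
$\phi_i$ only for $i=j$. In particular it does not occur in $P/\fe_j$.

Let $p$ be a homogeneous element of the isotypic component $P^U$ for the ordinary action.
Applying the central idempotent of $U$ to $p$ through $*$ gives an element $p'\in\fe_j$ with
top component $p$. If $|\nu|\ge k+1-j$ then $u^\nu p'\in\fe_{k+1}$, so $f^\nu p\in I$. Therefore
\[
I\cap P^U\supseteq\big(A_+^{k+1-j}+\langle f_{n-k+1},\dots,f_n\rangle\big)P^U .
\]
Since $P^U$ is free over $A$, its quotient by the right side contains
$\binom nj\binom{n-j}{k-j}$ copies of $U$. So equality holds, and this gives the stated graded
multiplicity. The minors generating $K_j$ lie in $P^U$, so $I'_{W,k}\subseteq I$.
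\end{proof}

\section{Coxeter groups}
\label{Coxeter}

In this section $W$ is real and $\rho$ is as in Definition~\ref{main-definition}. For $s\in S$
set
\begin{equation}
\label{star}
s*p:=sp+\frac{p-sp}{\alpha_s}=\frac1{\alpha_s}\,p+\Big(1-\frac1{\alpha_s}\Big)sp .
\end{equation}
These operators define an action of $W$ on $P$. It is the action on the module of the graded
Hecke algebra induced from the trivial representation of $W$; see \cite{Lusztig}, and
\cite{KR} for arbitrary real reflection groups. The action is $A$-linear and agrees with the
ordinary one in top degree.

Let $\Des(w):=\{t\in S:w\alpha_t<0\}$. If $t\in\Des(sw)\setminus\Des(w)$, then
$w\alpha_t=\alpha_s$, and so $\alpha_s(w\rho)=\alpha_t(\rho)=1$. Therefore
\begin{equation}
\label{descents}
\des(sw)\le\des(w)+1,\quad\text{and}\quad
\Des(sw)\subseteq\Des(w)\text{ unless }\alpha_s(w\rho)=1 .
\end{equation}

For a family $\DDD$ of subsets of $S$ closed under taking subsets, let $\CC[\DDD]$ be the
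ring of functions on $\{w\rho:\Des(w)\in\DDD\}$. By \eqref{star} and \eqref{descents} the
ideal of this point set is $*$-stable, so $\CC[\DDD]$ is a $W$-module. The next lemma is a
form of the known decomposition of the principal series at $\rho$ by descent classes (compare
\cite{KR}). Its factors are Solomon's descent representations \cite{Solomon}.

\begin{lemma}
\label{descent-lemma}
The functions on $\{w\rho:\des(w)\le j\}$ which vanish wherever $\des(w)<j$ form a module with
character $\phi_j$.
\end{lemma}

\begin{proof}
For $D\subseteq S$, let $\psi_D$ be the character of the kernel of the restriction map
$\CC[2^D]\to\CC[2^D\setminus\{D\}]$. If $D$ is maximal in $\DDD$, restriction identifies the
kernel of $\CC[\DDD]\to\CC[\DDD\setminus\{D\}]$ with this kernel. So $\CC[\DDD]$ has character
$\sum_{D\in\DDD}\psi_D$. By \eqref{foulkes}, it suffices to show
$\CC[2^D]\cong\CC[W/W_J]$ for $J=S\setminus D$.

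The dual of $\CC[2^D]$ has a basis of evaluations $\varepsilon_w$ at $w\rho$, where $w$ ranges
over the set $W^J$ of minimal coset representatives. In left weak order $W^J$ is the interval
below $v:=w_0w_{0,J}$, where $w_0$ and $w_{0,J}$ are the longest elements of $W$ and $W_J$.
The element $v$ sends the simple roots of $J$ to those of $J':=w_0Jw_0$. Thus
$\alpha_s(v\rho)=1$ for $s\in J'$, and \eqref{star} shows that $W_{J'}$ fixes $\varepsilon_v$.

If $w\in W^J$ and $sw<w$, then $\alpha_s(w\rho)<0$. By \eqref{star}, the submodule generated by
$\varepsilon_w$ then contains $\varepsilon_{sw}$. Hence $\varepsilon_v$ generates the dual of
$\CC[2^D]$. This dual is therefore a quotient of $\CC[W/W_{J'}]\cong\CC[W/W_J]$, and the
dimensions agree. Permutation modules are self-dual, so we are done.
\end{proof}

\begin{proposition}
\label{fat}
The ideals $\fd_m:=\bigcap_{w\in W}\fm_{w\rho}^{\,m-\des(w)}$ form an Eulerian filtration.
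\end{proposition}

\begin{proof}
Let $p\in\fd_m$ and work near $w\rho$, where $\alpha_s$ is invertible. There $sp$ vanishes to
order at least $m-\des(sw)$. By \eqref{descents}, this is at least $m-\des(w)$ unless
$\alpha_s(w\rho)=1$. In that case it falls short by at most one, and the factor
$1-\alpha_s^{-1}$ vanishes at $w\rho$. So $s*p\in\fd_m$.

The points $w\rho$ lie on no reflecting hyperplane, so $u_1,\dots,u_n$ are local coordinates at
each of them. By the Chinese Remainder Theorem, $G$ is the direct sum of the tangent cone rings
at these points, the one at $w\rho$ being shifted by $\des(w)$. Hence $G$ is free. Evaluation
identifies the degree $j$ part of $G/\langle y\rangle G$ with the module of
Lemma~\ref{descent-lemma}.
\end{proof}

Propositions~\ref{mechanism} and \ref{fat} prove Theorem~\ref{all-types} for real groups.

\section{Presentation and graded character}
\label{Character}

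In this section $W$ is coincidental. Our aim is to show that the homogeneous ideals
\[
\fb_m:=\sum_{j=0}^m\fa^{m-j}K_j
\]
form an Eulerian filtration for the ordinary action, with $\rho=0$.

\subsection{Flats and minors}
Write $\Theta_j:=\theta_1\wedge\dots\wedge\theta_j$. Since the $b_i$ are distinct, $\Theta_j$ is
independent of the choice of the $\theta_i$ up to a scalar.

\begin{lemma}
\label{frame}
If the smallest flat $X$ containing $v$ has dimension $j$, then
$\theta_1(v),\dots,\theta_j(v)$ is a basis of $X$.
\end{lemma}

\begin{proof}
The restriction of $\Theta_j$ to $X$ is a fixed element of $\wedge^jX$ times a polynomial of
degree $b_1+\dots+b_j$. By (F2) this degree is $|\AAA^X|$, and by \eqref{vanish} the polynomial
vanishes on every hyperplane of $\AAA^X$. So it has no other zeros, provided that it is nonzero.

This is clear for $j\in\{0,1,n\}$, as $\theta_1$ is the Euler field. For $G(r,1,n)$ take
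$\theta_i=\sum_lx_l^{(i-1)r+1}\partial_l$. A generic point of $X$ has $j$ distinct nonzero values
$x_l^r$, so a Vandermonde determinant applies. For $A_n$ take the projections of
$\sum_lx_l^i\partial_l$ to the hyperplane $\sum_l x_l=0$, and use the $j+1$ distinct coordinates
of a generic point in the same way.

There remain $H_3,G_{25},G_{26}$ with $j=2$, and $G_{32}$ with $j=3,2$. We use descending
induction on $j$. Choose a flat $Y\supset X$ of dimension $j+1$. Then $\Theta_{j+1}$, and hence
$\Theta_j$, is not identically zero on $Y$. If $\Theta_j$ vanished on $X$, it would vanish on all
$W$-translates of $X$. So at most $b_1+\dots+b_j$ translates could lie in $Y$. The tables of
\cite[App.~C]{OT} rule this out:
\[
\begin{array}{c|ccccc}
 & H_3 & G_{25} & G_{26} & G_{32},\ j=3 & G_{32},\ j=2\\ \hline
b_1+\dots+b_j & 6&5&8&21&8\\
\text{translates of $X$ in $Y$} & 15&12&9\text{ or }12&40&9\text{ or }12
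\end{array}
\]
This completes the proof.
\end{proof}

Let $\CCC$ be the class of finitely generated graded $P$-modules $M$ with a compatible
$W$-action such that every $\Tor_i^P(M,\CC)$ is a direct sum of exterior powers of $V^*$, in
any degrees. If two terms of a short exact sequence lie in $\CCC$, so does the third. If
$M\in\CCC$ has finite length, then $\Tor_n^P(M,\CC)=\operatorname{soc}(M)\otimes\wedge^nV^*$
shows that
\begin{equation}
\label{socle}
\text{the socle of $M$ is a direct sum of exterior powers of $V$.}
\end{equation}

Related descriptions of ideals of unions of flats are given in \cite{Sidman} for monomial
groups and in \cite{DS} for codimension two. We need the following version.

\begin{lemma}
\label{minors}
For $0\le j\le n$, the ideal $K_{j+1}$ is generated by the coefficients of $\Theta_{j+1}$ (it is
zero if $j=n$) and is the ideal of all polynomials vanishing on $X_j$. The ring $P/K_{j+1}$ is
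Cohen--Macaulay. The module $M_j:=K_j/K_{j+1}$ lies in $\CCC$, and
$\ch M_j=\mu_j/\prod_{i\le j}(1-q^{d_i})$.
\end{lemma}

\begin{proof}
Let $K'_j$ be generated by the coefficients of $\Theta_j$, with $K'_0=P$ and $K'_{n+1}=0$. For
$1\le j\le n$ it is the ideal of maximal minors of a $j\times n$ matrix. By Lemma~\ref{frame} its
zero set is $X_{j-1}$, which has the generic codimension $n-j+1$. So $P/K'_j$ is Cohen--Macaulay
and the Eagon--Northcott complex \cite{EN} is exact.

The $i^{th}$ term of the resulting resolution of $K'_j$ is
$P\otimes\wedge^{j+i}V^*\otimes\operatorname{Sym}^iE\otimes\wedge^jE$, where $E$ is the trivial
$W$-module spanned by $\theta_1,\dots,\theta_j$. Thus $K'_j\in\CCC$. With $z_i:=q^{b_i}$ we get
\[
\ch K'_j=\frac{z_1\cdots z_j}{p_w(q)}\sum_{i\ge0}(-1)^i\tr(w\mid\wedge^{j+i}V^*)\,h_i(z_1,\dots,z_j).
\]
This also holds for $j=0$. The identity
$h_i(z_1,\dots,z_j)+z_{j+1}h_{i-1}(z_1,\dots,z_{j+1})=h_i(z_1,\dots,z_{j+1})$ now gives
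\[
\ch(K'_j/K'_{j+1})=(-1)^jz_1\cdots z_j\,\frac{p_w[z_1,\dots,z_{j+1}]}{p_w(q)}
=\frac{\mu_j}{\prod_{i\le j}(1-q^{d_i})}.
\]

Take $w=1$ and use \eqref{mu-expanded}. Since $P/K'_j$ has dimension less than $j$, the
$j$-dimensional ring $P/K'_{j+1}$ has multiplicity $h_{n-j}(b_1,\dots,b_{j+1})$. By \eqref{count}
this is the number of components of $X_j$. So this Cohen--Macaulay ring is generically reduced,
hence reduced. Finally $K'_{j+1}\subseteq K_{j+1}$, and $K_{j+1}$ vanishes on $X_j$ by
\eqref{vanish}. Hence $K'_{j+1}=K_{j+1}$.
\end{proof}

\begin{lemma}
\label{parameters}
The invariants $\theta_1(f_1),\dots,\theta_j(f_1)$ have no common zero on $X_j\setminus\{0\}$. The
polynomials $\theta_1(f_1),\dots,\theta_n(f_1)$ are a system of basic invariants.
\end{lemma}

\begin{proof}
Let $v\in X_j$ be a common zero. By Lemma~\ref{frame}, the linear form $df_1(v)$ vanishes on
$V^{W_v}$. It is also $W_v$-invariant, so it is zero. By (F1), $v=0$. Taking $j=n$ shows that the
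$\theta_i(f_1)$ are algebraically independent. Their degrees are $d_1+b_i-1=d_i$, so they
generate $A$.
\end{proof}

\subsection{A first decomposition}
The ideals $\fb_m$ and $A_+^s$ do not depend on the choice of basic invariants. Until the end of
Proposition~\ref{straightening} we may therefore assume $f_i=\theta_i(f_1)$. Put
$A_j:=\CC[f_1,\dots,f_j]$, with augmentation ideal $A_{j,+}$, and put $\fa_j:=A_{j,+}P$.

\begin{lemma}
\label{first}
We have $P/\fb_m\in\CCC$ for all $m$, and
\begin{equation}
\label{series}
\sum_{m\ge0}t^m\ch(\fb_m/\fb_{m+1})=\sum_{j=0}^n\frac{\mu_jt^j}{\prod_{i\le j}(1-tq^{d_i})}.
\end{equation}
\end{lemma}

\begin{proof}
The exact sequence $0\to M_j\to P/K_{j+1}\to P/K_j\to0$ shows that $M_j$ has depth $j$. By
Lemma~\ref{parameters} it is finite over $A_j$, so it is free over $A_j$. Thus
$N_j:=M_j/\fa_jM_j$ lies in $\CCC$ and has character $\mu_j$. Lift $N_j$ to a graded $W$-submodule
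$L_j\subseteq K_j$. Then $K_j=\bigoplus_{i\ge j}A_i\otimes L_i$. We claim that
\begin{equation}
\label{decomposition}
\fb_m=\bigoplus_{i=0}^nA_{i,+}^{m-i}\otimes L_i .
\end{equation}

Call the right side $\fb'_m$. Clearly $\fb'_m\subseteq\fb_m$ and
$\fa_j^sK_j\subseteq\fb'_{s+j}$. For $l>j$, contract $\Theta_j\wedge\theta_l$ with $df_1$. The
result has coefficients in $K_{j+1}$. It equals $\pm f_l\Theta_j$ plus a sum of terms $\pm f_i$
times a wedge of $j$ invariant fields, with $i\le j$. Since the coefficients of $\Theta_j$
generate $K_j$, we get $\fa K_j\subseteq\fa_jK_j+K_{j+1}$. Iterating gives
\[
\fa^sK_j\subseteq\fa_j^sK_j+\fa^{s-1}K_{j+1}\qquad(s\ge1).
\]
By induction on $s$ we have $\fa^sK_j\subseteq\fb'_{s+j}$ for all $j$, which proves
\eqref{decomposition}.

Equation \eqref{series} follows at once. Moreover, the images of the $K_j$ filter $P/\fb_m$ with
factors $M_j/\fa_j^{m-j}M_j$. Each of these is filtered by finitely many shifted copies of $N_j$.
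Hence $P/\fb_m\in\CCC$.
\end{proof}

\subsection{Straightening}
The decomposition \eqref{decomposition} is not yet free over $A$. The obstruction to freeness is
a submodule which, if nonzero, must contain an exterior power of $V$. The next lemma excludes this.

\begin{lemma}
\label{wedge}
Every $W$-submodule of $\fa\cap K_{m+1}$ isomorphic to some $\wedge^iV$ lies in $\fa\fb_m$.
\end{lemma}

\begin{proof}
We may assume $m<n$. Define the {\em length} of a monomial $f^\nu\in A$ to be $|\nu|$. The matrix
$\MMM:=(\theta_l(f_c))_{l,c}$ has entries in $A_+$. Let $\MMM_1$ be its part of length one. The
invariant $\det\MMM$ has degree $\sum_l(b_l+d_l-1)=nd_n$ and is nonzero off $X_{n-1}$. There is a
point $v\ne0$ at which $f_1,\dots,f_{n-1}$ vanish, and $v\notin X_{n-1}$ by
Lemma~\ref{parameters}. Hence $f_n^n$ occurs in $\det\MMM$, and so $\det\MMM_1\ne0$.

Next, $K_{m+1}\cap A\subseteq A_+^{m+1}$. Indeed, an element of the left side is
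$\eta(\Theta_{m+1})$ for some polynomial $(m+1)$-form $\eta$. By averaging we may take $\eta$
invariant. By Solomon's theorem the element is then an $A$-linear combination of minors of $\MMM$
of size $m+1$.

A copy of $\wedge^iV$ in $\fa\cap K_{m+1}$ is spanned by the coefficients of an invariant $i$-form
$\omega=\sum_Ia_I\,df_I$, with $a_I\in A$. Let $s$ be the least length of a monomial occurring in
any $a_I$. The coefficients of $\omega$ lie in $\fa=A_+P$, so averaging shows $s\ge1$.

Evaluating $\omega$ on the wedges of $i$ distinct $\theta_l$ gives the vector
$(\wedge^i\MMM)(a_I)_I$. Its entries lie in $K_{m+1}\cap A\subseteq A_+^{m+1}$. Since
$\wedge^i\MMM_1$ is nonsingular, some entry has a nonzero part of length $s+i$. Therefore
$s\ge m+1-i$. By \eqref{vanish} and Lemma~\ref{minors}, the coefficients of $df_I$ lie in $K_i$.
So the coefficients of $\omega$ lie in $\fa^{\max(1,m+1-i)}K_i\subseteq\fa\fb_m$.
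\end{proof}

Choose graded $W$-submodules $H_j\subseteq K_j$ mapping isomorphically onto
$(K_j+\fa)/(K_{j+1}+\fa)$. Then $P=A\otimes(H_0\oplus\dots\oplus H_n)$. Put $C_m:=P/(\fa+K_m)$.

\begin{proposition}
\label{straightening}
For all $m\ge0$ we have $C_m\in\CCC$ and
\begin{equation}
\label{free}
\fb_m=\bigoplus_{j=0}^nA_+^{m-j}\otimes H_j .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{free} is trivial for $m=0$. Assume that it holds for $m$ and that $C_l\in\CCC$ for
$l<m$. We show that $C_m\in\CCC$ and that \eqref{free} holds for $m+1$.

As $P$-modules, $\fa^s/\fa^{s+1}\cong(A_+^s/A_+^{s+1})\otimes P/\fa$. By \eqref{free}, the powers
of $\fa$ therefore filter $P/\fb_m$ with factors $(A_+^s/A_+^{s+1})\otimes C_{m-s}$ for
$0\le s<m$. The factors with $s\ge1$ lie in $\CCC$ by induction, and $P/\fb_m\in\CCC$ by
Lemma~\ref{first}. Hence $C_m\in\CCC$.

Equation \eqref{free} also gives $\fa\fb_m=\bigoplus_jA_+^{\max(1,m+1-j)}\otimes H_j$. So the
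finite length module $Q:=\fa/\fa\fb_m$ is filtered with factors
$(A_+^s/A_+^{s+1})\otimes C_{m+1-s}$ for $1\le s\le m$. Thus $Q\in\CCC$.

Let $Z$ be the image of $\fa\cap K_{m+1}$ in $Q$. If $Z\ne0$, then $Z$ meets the socle of $Q$, so
by \eqref{socle} it contains some $\wedge^iV$. This lifts to a copy of $\wedge^iV$ in
$\fa\cap K_{m+1}$ which is not contained in $\fa\fb_m$, contradicting Lemma~\ref{wedge}. Hence
$\fa\cap K_{m+1}\subseteq\fa\fb_m$. Since $K_{m+1}=(\fa\cap K_{m+1})+\sum_{j>m}H_j$, we obtain
\[
\fb_{m+1}=\fa\fb_m+K_{m+1}=\fa\fb_m+\sum_{j>m}H_j .
\]
This is \eqref{free} for $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all-types} and Theorem~\ref{coincidental}(1)--(3)]
We return to an arbitrary system of basic invariants. By \eqref{free}, the module
$\bigoplus_m\fb_m/\fb_{m+1}$ is free over $\CC[y_1,\dots,y_n]$ with generators $H_j$ in degree
$j$. Comparing with \eqref{series} and \eqref{Phi} gives $\ch H_j=\Phi_j$. By \eqref{limit} and
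\eqref{foulkes}, $\Phi_j|_{q=1}=\phi_j$. So $(\fb_m)$ is an Eulerian filtration, and the ideal
attached to it by Proposition~\ref{mechanism} is $I'_{W,k}$. This proves Theorem~\ref{all-types}
for non-real groups.

If $W$ is real and coincidental, the ideals $I'_{W,k}\subseteq I_{W,k}$ both have codimension
$|\FFF_{W,k}|$, which proves (1). By \eqref{free},
\[
R_{W,k}=\bigoplus f_1^{\nu_1}\cdots f_{n-k}^{\nu_{n-k}}H_j,\qquad\text{summed over }|\nu|+j\le k .
\]
This gives (2). It also shows that the powers of $\fa$ filter $R_{W,k}$ by direct sums of shifted
copies of the modules $C_l$, which gives (3).
\end{proof}

\begin{example}
At $w=1$ we have $\mu_j=h_{n-j}([b_1]_q,\dots,[b_{j+1}]_q)\prod_{i\le j}q^{b_i}[d_i]_q$. For $H_3$
the degrees are $2,6,10$ and the $b_i$ are $1,5,9$. At $w=1$ we find $\Phi_0=1$,
\[
\Phi_1=3q+5q^2+7q^3+9q^4+11q^5+9q^6+7q^7+5q^8+3q^9,
\]
$\Phi_2=q^5\Phi_1$, and $\Phi_3=q^{15}$. Therefore
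\[
\Hilb(R_{H_3,1};q)=1+q^2+q^6+\Phi_1,\qquad
\Hilb(R_{H_3,2};q)=1+q^2+q^4+(1+q^2+q^5)\Phi_1 .
\]
These are $q$-analogs of the $62$ vertices and $180$ edges of the Coxeter complex.
\end{example}

\subsection{Wreath products}
The comparison below uses only the dimension formula of \cite{CR}. The Segre ring in the proof is
studied for $r=1$ in \cite{Sz}.

\begin{proof}[Proof of Theorem~\ref{coincidental}(4)]
Here $d_i=ir$ and $b_i=1+(i-1)r$. Put $z:=q^{mr+1}$ and $z_i:=q^{b_i}$. Then
\[
h_{m-j}(1,q^r,\dots,q^{jr})\prod_{i=1}^j(1-q^{ir})=\prod_{i=1}^j(1-z/z_i).
\]
By \eqref{series} and Newton's formula,
\[
\ch(P/\fb_{m+1})=\sum_j\mu_j\,h_{m-j}(1,q^r,\dots,q^{jr})=\frac{p_w(q^{mr+1})}{p_w(q)} .
\]
The powers $x_1^{mr+1},\dots,x_n^{mr+1}$ form a regular sequence spanning a copy of $V^*$. So the
last expression is also the character of the span $T_m$ of the monomials with all exponents at most
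$mr$. By \eqref{free}, $\ch R_{W,k}$ is therefore the coefficient of $t^k$ in
\begin{equation}
\label{wreath}
\prod_{i=n-k+1}^n(1-tq^{ir})\cdot\sum_{m\ge0}t^m\ch T_m .
\end{equation}

The ring $T:=\bigoplus_mT_mt^m$ is the normal semigroup ring of the cone over the cube $[0,r]^n$.
It is Cohen--Macaulay of dimension $n+1$ \cite{Hochster}, and
$\operatorname{Proj}T=(\mathbb P^1)^n$. In homogeneous coordinates $(x_i:x_i')$, the elements
$t,te_1(\xx^r),\dots,te_n(\xx^r)$ are the coefficients of $\prod_i(x_i'^{\,r}+\xi x_i^r)$ as a
polynomial in $\xi$. They have no common zero, so they form a regular sequence of invariants.

Hence the coefficient of $t^k$ in \eqref{wreath} is also the graded character of
$T_k/\sum_{i>n-k}e_i(\xx^r)T_{k-1}$. This graded module surjects onto $R_{n,k}$. Both have
dimension $|\FFF_{W,k}|$, the latter by \cite[Cor.~4.12]{CR}. So they are isomorphic.
\end{proof}

\section{The non-coincidental groups}
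\label{Sharpness}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $W$ is coincidental, Theorem~\ref{coincidental}(3) shows that $\ch R_{W,k}$ has the form
\eqref{shape}.

Conversely, suppose that a grading of $\CC[\FFF_{W,k}]$ has a character of this form. Its numerator
is $\Lambda(p_w)$ for a linear map $\Lambda$ from polynomials in $z$ of degree at most $n$ to
$\CC[q]$. Put $\lambda_l:=\Lambda((1-z)^l)$. If $\dim V^w=m$ and
$p_w=\sum_{l\ge m}\gamma_l(1-z)^l$ with $\gamma_m\ne0$, then the character at $w$ is
\[
\frac{\sum_{l\ge m}\gamma_l\lambda_l(q)}{\sum_{l\ge m}\gamma_l(1-q)^l}.
\]
This has no pole at $q=1$. Every $0\le m\le n$ occurs, since we may take $w$ to be a product of
$n-m$ distinct generators. By descending induction on $m$, the power $(1-q)^m$ divides $\lambda_m$.
Setting $q=1$ shows that $\pi_k(w)$ is the value of $\lambda_m/(1-q)^m$ at $q=1$, which depends only
on $m$. If this holds for all $k$, then $W$ is coincidental by \eqref{foulkes} and (F3).
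\end{proof}

The explicit generators can also fail outside the coincidental types.

\begin{example}
\label{d4}
Let $W=D_4$ and $k=3$. The degrees are $2,4,4,6$ and the $b_i$ are $1,3,3,5$. Let $U$ be the
two-dimensional irreducible module inflated from $\mathfrak S_4$. Each reflection fixes a line in
$U$, so $U$ has multiplicity $4$ in $R_{W,3}$. The $A$-module $\operatorname{Hom}_W(U,P)$ has a basis
$g_4,g_8$, of degrees $4$ and $8$.

The ideal $K_2$ begins in degree $4$ with copies of $\wedge^2V$, so its $U$-part lies in
$A_+g_4+Ag_8$. In degrees at most $8$ the ideal $K_3$ is generated by one copy of $\wedge^3V$, in
degree $7$. Since $U$ does not occur in $V\otimes\wedge^3V$, the $U$-part of $\fa K_3$ vanishes in
degrees at most $10$. The ideal $K_4$ begins in degree $12$. It follows that
$g_4,\,f_1g_4,\,f_1^2g_4,\,g_8,\,f_1g_8$ remain independent modulo $I'_{W,3}$. Hence
$I'_{W,3}\ne I_{W,3}$.
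\end{example}

\section{Conclusion}
\label{Conclusion}

We assumed irreducibility for convenience. If $(\fe'_m)$ and $(\fe''_m)$ are Eulerian filtrations
for two groups, then $\fe_m:=\sum_i\fe'_i\otimes\fe''_{m-i}$ is one for their product, because both
$G$ and $\sum_j\phi_jt^j$ are multiplicative. So the first two paragraphs of the proof of
Proposition~\ref{mechanism} realize the face representations of all direct products of Coxeter and
Shephard groups. By Koster's classification these are exactly the finite groups with a Coxeter-like
presentation; see \cite{Mil2}. Two questions remain open here.

\begin{problem}
Find generators of $I_{W,k}$ and the full graded character of $R_{W,k}$ in types $D_n$, $E_6$,
$E_7$, $E_8$, $F_4$, and $H_4$.
\end{problem}

By Theorem~\ref{sharp}, any answer must go beyond the shape \eqref{shape}.

\begin{problem}
Find analogs of Eulerian filtrations, and of the rings $R_{W,k}$, for the exceptional complex
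reflection groups which have no Milnor fiber complex.
\end{problem}

\end{document}
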